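# A Complexity Dichotomy for Fixed Regular Abstraction Frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The abstract safety problem asks whether the inductive constraints of a regular abstraction framework suffice to prove a regular transition system safe. Czerner, Esparza, Krasotin and Welzel-Mohr show that it is EXPSPACE-complete when the framework is part of the input. Their reduction does not apply to any fixed framework. In particular, it does not cover the CNF formulas with $b\ge2$ clauses for which the problem was first posed.

We classify the fixed frameworks in which a constraint relabels each position of a configuration and then tests membership in a regular language $K$. For every $K$, the problem is either in PSPACE over all alphabets or EXPSPACE-complete over all sufficiently large alphabets, and the two cases can be told apart effectively. For $b\ge2$ clauses, for exactly-one constraints and for parity constraints, it is EXPSPACE-complete already over two letters.

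If $b$ is part of the input, the problem is 2EXPSPACE-complete for unary $b$ and 3EXPSPACE-complete for binary $b$. Finally, we give a fixed framework outside our class for which the problem is coNEXPTIME-complete.

## 1 Introduction

Regular model checking describes the configurations of a system by words and its transitions by a finite transducer [1, 4]. Safety of such *regular transition systems* (RTS) is undecidable. Esparza, Raskin and Welzel-Mohr [11] therefore ask whether safety follows from the inductive CNF formulas with at most $b$ clauses. They prove that this question is in EXPSPACE for every $b$ and PSPACE-complete for $b=1$.

Czerner, Esparza, Krasotin and Welzel-Mohr [9] replace formulas by the constraints of an arbitrary *regular abstraction framework*, and prove the resulting problem EXPSPACE-complete. Their reduction builds a new framework for each Turing machine, and its transducer grows with the machine. For transducers with a constant number of states their lower bound is PSPACE. A verification tool, however, typically fixes its framework and receives only the system as input. To our knowledge, the gap between PSPACE and EXPSPACE has remained open for every $b\geq 2$, and also for the exactly-one constraints used in the experiments of [9].

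Our first contribution is a dichotomy for *pattern frameworks*, a class containing all these examples. A pattern is an arbitrary regular language, and we define a decidable property of patterns, called tameness. Tame patterns give a problem in PSPACE. All others give an EXPSPACE-complete problem over every sufficiently large alphabet (Theorem 6).

Our second contribution concerns patterns with a neutral letter, whose constraints can ignore positions. Here a single clause and its negation are the only tame cases, and every other case is EXPSPACE-complete over two letters (Theorem 12). This settles the problem of [11] for every $b\ge2$.

Our third contribution determines what happens when two of the assumptions are dropped. If $b$ is part of the input, the complexity rises by one or two exponentials (Theorem 14). If arbitrary fixed frameworks are allowed, the dichotomy is false unless NEXPTIME equals PSPACE or EXPSPACE (Theorem 15).

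**Related work.** The EXPSPACE upper bound is from [9, 11]. Welzel-Mohr [17] studies individual frameworks modelled on traps, siphons and flows. We claim no novelty for the PSPACE bound for one clause or its negation. Esparza and Krasotin [10] extend the results of [9] to liveness and almost-sure properties, with the framework still in the input. Haase and Piórkowski [13] prove EXPSPACE-completeness for universal projection of automatic relations, which has the same quantifier structure as our problem.

Pattern constraints are read-once programs over a monoid in the sense of [2]. Our lower bound uses Schaefer's expressibility theorem [14], and adapts the technique of adding constants to a core from constraint satisfaction [7]. Schaefer-type classifications are known for periodic and automatic constraint problems [6, 8]. The certificates in our PSPACE algorithm follow the simulation of two-way alternating automata by one-way automata [12]. The nested counters in Appendix B are due to Stockmeyer [16], and the use of small primes in Appendix C also appears in [9].

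## 2 Preliminaries and regular transition systems

**Automata and transducers.** A *transducer* is an NFA reading two words in parallel, the shorter one padded at the end. It is *length-preserving* if it only accepts pairs of equal length. For a language $K$ we write $K(w)=1$ if $w\in K$, and $K(w)=0$ otherwise.

**Boxes.** A *box* is a set $B_1\times\dots\times B_m$ of words of length $m$. A *mixture* of two words of equal length agrees at each position with one of them. A set of words of length $m\geq1$ is a box iff it is closed under mixtures.

**Monoids.** For a regular language $K\subseteq\Theta^*$, let $h\colon\Theta^*\to M$ be its syntactic morphism. Let $d\ge1$ be least with $h(\Theta^d)=h(\Theta^{2d})$. It exists because the subsets of $M$ form a finite monoid. For $n\ge d$, the set $h(\Theta^n)$ depends only on $n \bmod d$.

Every element of $M_d:=h(\Theta^d)$ can be written as $xyz$ with $x,y,z\in M_d$ and $y$ idempotent. Indeed, write it as a product of $|M_d|+2$ elements of $M_d$. Two nonempty proper prefixes have the same product, and the factor between them can be replaced by its idempotent power.

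**Boolean relations.** Operations act on Boolean tuples coordinatewise. A relation closed under $\wedge$ is definable by a Horn formula. We also use Schaefer's theorem [14] in the following form. Let $\mathcal R$ be a finite set of Boolean relations containing $\{0\}$ and $\{1\}$. Suppose that for each of $\wedge$, $\vee$, ternary majority and $x\oplus y\oplus z$, some relation of $\mathcal R$ is not closed under it. Then every Boolean relation is definable by an existentially quantified conjunction of atoms over $\mathcal R$.

### 2.1 Regular abstraction frameworks

An RTS over $\Sigma$ has the configurations $\Sigma^*$ and a transition relation $\Delta$ given by a transducer. A *regular abstraction framework* consists of a regular set of words, called *constraints*, and an *interpretation* $\mathcal V$, given by a deterministic transducer, which assigns to each constraint $A$ a set $\mathcal V(A)\subseteq\Sigma^*$.

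A constraint is *inductive* if $\Delta(\mathcal V(A))\subseteq\mathcal V(A)$. A pair $(u,v)$ is *separable* if $u\in\mathcal V(A)$ and $v\notin\mathcal V(A)$ for some inductive $A$. The problem AbstractSafety is the following.

> **Given:** a transducer for $\Delta$, and NFAs for sets $C_I,C_U\subseteq\Sigma^*$.
>
> **Decide:** is every pair in $C_I\times C_U$ separable?

Let the transducers for $\Delta$ and $\mathcal V$ have $n_\Delta$ and $n_{\mathcal V}$ states. By [9], the non-inductive constraints are recognised by an NFA of polynomial size, and AbstractSafety can be decided in space exponential in $n_\Delta n_{\mathcal V}^2$ and polynomial in the remaining input.

## 3 Pattern frameworks

**Definition 1.** A *pattern* is a regular language $K\subseteq\Theta^*$. The constraints of its framework over $\Sigma$ are the words $A=A_1\cdots A_\ell$ whose letters are maps $A_i\colon\Sigma\to\Theta$. For $c\in\Sigma^\ell$ let $A[c]:=A_1(c_1)\cdots A_\ell(c_\ell)$, and set
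$$\mathcal V(A):=\{c\in\Sigma^\ell : A[c]\in K\}\ \cup\ (\Sigma^*\setminus\Sigma^\ell).$$
We write AbstractSafety$(K,\Sigma)$ for the problem with this framework fixed.

As in [11], a constraint is satisfied by all configurations of other lengths. A DFA for $K$ yields a deterministic transducer for $\mathcal V$, so AbstractSafety$(K,\Sigma)$ is in EXPSPACE.

**Example 2 (Clauses).** Let $\Theta$ be the set of subsets of $\{1,\dots,b\}$, and let $K_b$ contain the words whose letters have union $\{1,\dots,b\}$. Read $A_i(a)$ as the set of clauses containing the literal "position $i$ carries $a$". This is the $b$-clause framework of [11].

**Example 3 (Counting).** Let $\Theta=\{0,1\}$ and let $Q\subseteq\mathbb N$ be ultimately periodic. The pattern of all words whose number of ones lies in $Q$ says that the number of true literals lies in $Q$. The set $Q=\{1\}$ gives exactly-one constraints, and the odd numbers give parity constraints.

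### 3.1 Tame patterns

For $p,s\in\Theta^d$ and $m\ge1$, the *slice* $K^m_{p,s}$ is $\{w\in\Theta^m: pws\in K\}$. Let $B_i^{p,s}$ be the set of letters occurring at position $i$ in its words.

**Definition 4.** $K$ is *conjunctive at $m$* if

1. every slice $K^m_{p,s}$ is a box, and
2. for all $i\le m$ and $a,a'\in\Theta$ there is $a''\in\Theta$ such that, for all $p,s\in\Theta^d$, we have $a''\in B_i^{p,s}$ iff $a,a'\in B_i^{p,s}$.

$K$ is *disjunctive at $m$* if its complement is conjunctive at $m$. It is *tame* if it is conjunctive or disjunctive at every $m\geq1$.

Both conditions can be expressed in monadic second-order logic over a linear order with $m$ elements. By Büchi's theorem [5], the set of $m$ at which $K$ is conjunctive is effectively ultimately periodic. Hence tameness is decidable.

**Example 5.** The slices of $a^*+b^*$ are $\{a^m\}$, $\{b^m\}$ and $\emptyset$. Over $\Theta=\{a,b,c\}$ this pattern is tame, since $c$ can serve as $a''$ whenever $a\ne a'$ in condition 2. Over $\Theta=\{a,b\}$ it is not tame.

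**Theorem 6.** *Let $K\subseteq\Theta^*$ be a pattern.*

1. *If $K$ is tame, then AbstractSafety$(K,\Sigma)$ is in PSPACE for every $\Sigma$.*
2. *Otherwise, AbstractSafety$(K,\Sigma)$ is EXPSPACE-complete whenever $|\Sigma|\ge|\Theta|+3$. Hardness holds for length-preserving RTSs.*

### 3.2 Tame patterns are in PSPACE

We prove part 1 by searching nondeterministically for an inseparable pair $(u,v)\in C_I\times C_U$. Only constraints of length $\ell:=|v|$ can exclude $v$. Such a constraint $A$ is inductive and separates the pair iff $T:=\mathcal V(A)\cap\Sigma^\ell$ satisfies:

- (i) $v\notin T$;
- (ii) $u\in T$, if $|u|=\ell$;
- (iii) $T$ contains every word of length $\ell$ that has a predecessor of another length;
- (iv) $T$ is closed under the length-preserving transitions.

The algorithm either guesses $u$ of length $\ell$, or checks $C_I\neq\emptyset$ and drops (ii). The lengths $\ell\le2d$ are handled by exhaustive search. So let $\ell=2d+m$ with $m\ge1$.

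**Separability as a Horn formula.** Fix the *border* of $A$, meaning its first $d$ and last $d$ letters. There are constantly many borders. Let $Y:=T$ if $K$ is conjunctive at $m$. Otherwise let $Y:=\Sigma^\ell\setminus T$, and take the sets $B_i^{p,s}$ from the complement of $K$.

Split a configuration into its *ends* $\kappa\in\Sigma^d\times\Sigma^d$ and its *middle* $w\in\Sigma^m$. The border maps $\kappa$ to a pair $(p,s)$. Introduce a variable $z_{i,a,\kappa}$ meaning $A_{d+i}(a)\in B_i^{p,s}$. By condition 1, the configuration belongs to $Y$ iff
$$Z_\kappa(w):=\bigwedge_{i\le m}z_{i,w_i,\kappa}$$
holds. By condition 2, for fixed $i$ and $a$ the realisable tuples $(z_{i,a,\kappa})_\kappa$ are described by a Horn formula of constant size. The choices for different $(i,a)$ are independent.

Add two values $\top,\bot$ of $\kappa$, whose variables are constantly true and false. Each of (i)–(iv) is then a conjunction of constantly many conditions of the form
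$$Z_\kappa(w)\Rightarrow Z_{\kappa'}(w')\quad\text{for all }(w,w')\text{ of length }m\text{ accepted by }\mathcal T.$$
Here $\mathcal T$ is a transducer of polynomial size, whose transitions at a position may depend on the letters of $u$ and $v$ there. When $Y$ is the complement of $T$, we use the contrapositives of (i)–(iv).

For each condition introduce variables $\overrightarrow{x}_{i,q}$ and $\overleftarrow{x}_{i,q}$, where $q$ is a state of $\mathcal T$. Assert $\overrightarrow{x}_{0,q}$ for initial $q$ and $\overleftarrow{x}_{m,q}$ for final $q$. For every transition from $q$ to $q'$ on $(a,a')$ at position $i$, add
$$\overrightarrow{x}_{i-1,q}\wedge z_{i,a,\kappa}\to\overrightarrow{x}_{i,q'},\qquad
\overleftarrow{x}_{i,q'}\wedge z_{i,a,\kappa}\to\overleftarrow{x}_{i-1,q},$$
$$\overrightarrow{x}_{i-1,q}\wedge z_{i,a,\kappa}\wedge\overleftarrow{x}_{i,q'}\to z_{i,a',\kappa'}.$$
Given the $z$-variables, the least values of the new variables express forward and backward reachability along letters satisfying $Z_\kappa$. So these clauses can be satisfied iff the condition holds.

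We obtain a Horn formula $H_1\wedge\dots\wedge H_m$ that is satisfiable iff some inductive constraint with the given border separates the pair. Each $H_i$ has polynomial size and shares variables only with $H_{i-1}$ and $H_{i+1}$.

**Checking unsatisfiability.** A Horn formula is unsatisfiable iff there is a linearly ordered set of variables with two properties. Each member is the head of a clause whose body consists of earlier members, and the set contains the body of some negative clause.

We guess the restriction of this ordered set to $H_1,H_2,\dots$ in turn, and check that consecutive guesses agree on shared variables. This is sound: two linear orders agreeing on their intersection have a common linear extension, so the guesses can be merged from left to right. Both properties can be checked while storing two consecutive guesses.

The algorithm guesses the ends of $u$ and $v$, and then their middles letter by letter. It simulates the NFAs for $C_I$ and $C_U$, and runs the check above for all borders in parallel. To construct $H_i$ it also needs the sets $h(\Theta^{i-1})$ and $h(\Theta^{m-i})$, and whether $K$ is conjunctive at $m$. A fixed finite automaton can guess and verify this information. The space used is polynomial, and Savitch's theorem completes the proof. ∎

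## 4 Non-tame patterns are EXPSPACE-hard

We reduce from a problem about words that repeat themselves with an exponential delay. Fix an odd number $W\geq3$. The *links* for length $N\geq 2W$ are the pairs $(i,i+W)$ with $i$ odd and $i+W\le N$. For $2\le N<2W$ the only link is $(1,2)$. A word $x\in\{0,1\}^N$ is *consistent* if $x_i=x_j$ for all links $(i,j)$.

**Lemma 7.** *Given $W$ in binary and an NFA for $X\subseteq01\{0,1\}^*$, it is EXPSPACE-hard to decide whether $X$ contains a consistent word.*

The proof is in Appendix A.

We will build an RTS whose nontrivial inductive constraints each inspect one link. Since the framework is fixed, the transitions alone must force constraints into this shape. They do so by imposing a Boolean formula on the letters of the constraint.

### 4.1 Three properties of patterns

Fix $m_0$ at which $K$ is neither conjunctive nor disjunctive. First, $K$ can compare two places that are arbitrarily far apart.

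**Lemma 8.** *There are $\tau\in\{0,1\}$, words $p,e,g,f,s\in\Theta^d$ with $h(e),h(g),h(f)$ idempotent, and words $\alpha,\alpha',\beta,\beta'$ with $|\alpha|=|\alpha'|$ and $|\beta|=|\beta'|$, such that $|\alpha\beta|\geq m_0$, $|\alpha\beta|\equiv m_0\pmod d$, and*
$$K(pe\alpha g\beta fs)=\tau,\qquad K(pe\alpha' g\beta fs)=K(pe\alpha g\beta' fs)=1-\tau .$$

*Proof.* Some slice at $m_0$ is neither empty nor full, for otherwise $K$ would be conjunctive at $m_0$. Factorise the images of its two contexts through idempotents of $M_d$, and absorb the inner factors into the middle word. This gives $p,e,f,s$ as required, and $a_0,a_1\in\Theta^{m_0+2d}$ with $K(pea_tfs)=t$. Choose a word $o$ such that $d$ divides $|a_0o|$, and let $w:=pea_0foea_1fs$.

If $w\notin K$, take $\tau=1$, $g=e$, $\alpha'=a_0fo$, $\beta=a_1$ and $\beta'=a_0$, and let $\alpha$ be the power of $e$ of length $|\alpha'|$.

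If $w\in K$, take $\tau=0$, $g=f$, $\alpha=a_0$, $\alpha'=a_1$ and $\beta'=oea_1$, and let $\beta$ be the power of $f$ of length $|\beta'|$.

In both cases, each of the three words is $w$ or has the same image as $pea_tfs$ for the required $t$. ∎

Second, $K$ provides a Boolean relation to which Schaefer's theorem applies. Let $?$ be a new letter. For $w\in(\Theta\cup\{?\})^n$ and $z\in\Theta^n$, let $w\langle z\rangle$ result from replacing each $?$ in $w$ by the letter of $z$ at that position. Define
$$\chi(z):=\big(K(p'\,w\langle z\rangle\,s')\big)_{p',s'\in\Theta^d,\ w\in(\Theta\cup\{?\})^n},\qquad R_n:=\{\chi(z):z\in\Theta^n\}.$$
Put $m:=|e\alpha g\beta f|$ and $R:=R_m$.

**Lemma 9.** *$R$ is closed under none of $\wedge$, $\vee$ and majority.*

*Proof.* Suppose $R$ is closed under $\wedge$. Since $d$ divides $m-m_0$, every right context in $\Theta^d$ has the same image as some word of length $m-m_0+d$. So every coordinate of $R_{m_0}$ is reproduced by a coordinate of $R$, and $R_{m_0}$ is also closed under $\wedge$.

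Given $u,v\in\Theta^{m_0}$, choose $z$ with $\chi(z)=\chi(u)\wedge\chi(v)$, and let $L$ be any slice at $m_0$. The coordinates with a single $?$ give:

$(*)$ A word with $z_i$ at position $i$ belongs to $L$ iff both words obtained by putting $u_i$ and $v_i$ there belong to $L$.

Applying $(*)$ at each position in turn, $z\in L$ iff all mixtures of $u$ and $v$ belong to $L$. The coordinate with $w={?}^{m_0}$ says that $z\in L$ iff $u,v\in L$. Hence $L$ is closed under mixtures, and is a box. Now $(*)$ also gives condition 2 of Definition 4, with $a''=z_i$. So $K$ is conjunctive at $m_0$, a contradiction. The same argument for the complement of $K$ excludes $\vee$.

Finally, let $u=e\alpha g\beta f$, $u'=e\alpha'g\beta f$ and $u''=e\alpha g\beta'f$. Suppose $\chi(z)$ is the majority of $\chi(u),\chi(u'),\chi(u'')$. At each position $i$, at least two of these three words carry $u_i$. So the coordinates with a single $?$ show that $z_i$ and $u_i$ are interchangeable at position $i$ in every slice. Thus $K(pzs)=K(pus)=\tau$. But the coordinate $(p,{?}^m,s)$ gives $K(pzs)=1-\tau$. ∎

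Third, the letters of $\Theta$ can be used as constants.

**Lemma 10.** *Let $\Theta\subseteq\Sigma$, and let $A$ be a constraint of length $\ell$ with $K(A[w])=K(w)$ for all $w\in\Theta^\ell$. Then $\mathcal V(A)=\mathcal V(A')$ for a constraint $A'$ of length $\ell$ whose letters are the identity on $\Theta$.*

*Proof.* Let $\gamma_i$ be the restriction of $A_i$ to $\Theta$. Applying the $\gamma_i$ position by position preserves the value of $K$. Choose $n\geq1$ such that all $\gamma_i^n$ are idempotent. Let $A'_i$ be the identity on $\Theta$, and $\gamma_i^{n-1}\circ A_i$ elsewhere. Then $\gamma_i^n\circ A'_i=\gamma_i^{2n-1}\circ A_i$ on all of $\Sigma$. Hence $K(A'[c])=K(A[c])$ for all $c\in\Sigma^\ell$. ∎

### 4.2 The reduction

Let $\Sigma$ contain $\Theta$ and three further letters $?,\mathsf 0,\mathsf 1$. We identify $\mathsf 0,\mathsf 1$ with the bits. Let $(W,X)$ be an instance of the problem of Lemma 7.

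**Plans.** Take seven symbols $\mathsf E,\mathsf G,\mathsf F,\mathsf U_0,\mathsf U_1,\mathsf V_0,\mathsf V_1$, called *types*. A *plan* of length $N$ is a word
$$\mathsf E^{i-1}\,\mathsf U_t\,\mathsf G^{j-i-1}\,\mathsf V_t\,\mathsf F^{N-j},$$
where $(i,j)$ is a link for $N$ and $t\in\{0,1\}$. Plans are recognised by a DFA that counts the length up to $2W$ and the distance $j-i$ up to $W+1$. Its states have $O(\log W)$ bits, and polynomial-size circuits compute its transitions and final states. Let its initial state be $0\cdots0$.

Consider variables $y_\theta,\bar y_\theta$ for each type $\theta$, bit vectors $\mathit{in}$ and $\mathit{out}$, and a bit $\mathit{acc}$. We require that:

- exactly one $y_\theta$ is true, and $\bar y_\theta=\neg y_\theta$ for every $\theta$;
- the DFA moves from $\mathit{in}$ to $\mathit{out}$ on the selected type;
- $\mathit{acc}$ is true iff $\mathit{out}$ is final.

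Implication is not closed under $x\oplus y\oplus z$. So by Lemma 9 and Schaefer's theorem, the graph of NAND has a fixed definition over $R$, implication and the two constants. Replacing each gate by this definition, we express the requirements by a polynomial-size conjunction $\psi$ of such atoms, with auxiliary variables.

**Cells.** Let $J\geq2$ be the number of variables of $\psi$ plus the number of its $R$-atoms. Put $D:=Jmd$ and $q:=D/d$. Cutting into pieces of length $D$, with a remainder of length $|\alpha\beta|+d$, gives
$$p\,e^{(n_1+1)q-1}\,\alpha\,g^{(n_2+1)q}\,\beta\,f^{(n_3+1)q}\,s\;=\;P\,E^{n_1}\,U\,G^{n_2}\,V\,F^{n_3}\,S .$$
The pieces $P,E,U,G,V,F$ and the remainder $S$ do not depend on $n_1,n_2,n_3\ge0$. The word $\alpha$ lies inside $U$, and $\beta$ lies inside $V$. Replacing them by $\alpha'$ and $\beta'$ gives pieces $U'$ and $V'$.

Each type $\theta$ maps a bit $x$ to a word $\theta(x)\in\Theta^D$. The types $\mathsf E,\mathsf G,\mathsf F$ always give $E,G,F$. Further,
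$$\mathsf U_t(x):=\begin{cases}U&x=t\\U'&x\ne t\end{cases}\qquad\qquad \mathsf V_t(x):=\begin{cases}V&x\neq t\\V'&x=t.\end{cases}$$
The *value* of a plan $\theta_1\cdots\theta_N$ on $x\in\{0,1\}^N$ is $K(P\,\theta_1(x_1)\cdots\theta_N(x_N)\,S)$. By Lemma 8 and idempotence, the value is $1-\tau$ if $x_i=x_j$, and it is $\tau$ if $x_i=t\ne x_j$. Therefore:

$(**)$ A word $x$ is inconsistent iff some plan has value $\tau$ on it.

Let $\ell_N:=(N+1)D+|S|$ for $N\geq2$, and let $\mathrm{enc}(x):=P\,x_1^D\cdots x_N^D\,S\in\Sigma^{\ell_N}$. For $1\le i\le N$, *cell* $i$ consists of the positions $iD+1,\dots,(i+1)D$. Each cell contains $J$ disjoint *slots* of length $m$, at offsets $0,md,2md,\dots$. Assign one slot to each variable and one to each $R$-atom of $\psi$.

**Probes.** A *probe* is a tuple $(o,\lambda,w,\rho)$ with $\lambda,\rho\in M$, $w\in\Sigma^+$ and $o+|w|\le D$. Its *instances* at cell $i$ are the configurations $p'ws'$ of length $\ell_N$ with
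$$p',s'\in\Theta^*,\qquad |p'|=iD+o,\qquad h(p')=\lambda,\qquad h(s')=\rho.$$
Both contexts have length at least $d$, with residues modulo $d$ that do not depend on $i$ and $N$. So the existence of instances does not depend on $i$ and $N$ either. We use two kinds of probes.

- *Slot probes* are $(o,h(p'),w,h(s'))$, for a slot offset $o$ and a coordinate $(p',w,s')$ of $R$. They have instances because $\ell_N\equiv m\pmod d$.
- *Letter probes* are those $(o,\lambda,x,\rho)$ with $x\in\{\mathsf 0,\mathsf 1\}$ that have instances.

By Lemma 9, $R$ has at least two tuples, so some coordinate takes both values. Identify each variable of $\psi$ with the probe for this coordinate in its slot.

**Transitions.** To *assert* a configuration $c$, add transitions to $c$ from all configurations of its length. To *deny* it, add transitions from $c$ to all configurations of its length. Asserting or denying a probe at a cell applies to all its instances there. A rule $\pi\Rightarrow\pi'$ adds transitions from all instances of $\pi$ to all instances of $\pi'$ of the same length, by default at the same cell. The relation $\Delta$ consists of the following transitions.

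1. Assert every word of $K$, and deny every word of $\Theta^*\setminus K$.
2. Impose the atoms of $\psi$ at every cell. Implications become rules, and constants become assertions or denials. For an $R$-atom, add rules in both directions between each argument and the corresponding probe in the slot of the atom.
3. Add rules in both directions between each bit of $\mathit{out}$ at cell $i$ and the corresponding bit of $\mathit{in}$ at cell $i+1$. Deny the bits of $\mathit{in}$ at cell 1, and assert $\mathit{acc}$ at cell $N$.
4. For each type $\theta$ and letter probe $\pi=(o,\lambda,x,\rho)$, let $a$ be letter number $o+1$ of $\theta(x)$. Add $y_\theta\Rightarrow\pi$ if $\lambda h(a)\rho\in h(K)$, and $\pi\Rightarrow\bar y_\theta$ otherwise.

There are polynomially many rules. A transducer for one rule counts modulo $D$, guesses the cell, and evaluates $h$ on the contexts. So $\Delta$ has a length-preserving transducer of polynomial size.

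Call a constraint *proper* if it is satisfied by some, but not all, configurations of its length. A proper constraint is closed under an assertion or denial iff it contains or excludes the configuration concerned, respectively.

**Lemma 11.** *The functions $x\mapsto K(A[\mathrm{enc}(x)])$ on $\{0,1\}^N$, where $A$ ranges over the proper inductive constraints of length $\ell_N$, are exactly the value functions of the plans of length $N$.*

*Proof.* Let $A$ be proper and inductive. By item 1 and Lemma 10, we may assume that its letters are the identity on $\Theta$. Then all instances of a probe at a given cell have the same truth value. The probes of a slot have the values $\chi(z)$, where $z$ lists the images of $?$ in that slot.

By item 2, $\psi$ holds at every cell. By item 3, the selected types $\theta_1\cdots\theta_N$ form a plan. Consider position $iD+o+1$ and a bit $x$. By item 4, the image of $x$ there is interchangeable with letter $o+1$ of $\theta_i(x)$ in every word of $\Theta^{\ell_N}$. Exchanging letters one at a time shows that $A$ and the plan have the same value on every encoded word.

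Conversely, take a plan. The accepting run of the DFA gives a solution of $\psi$ for each cell. Let $A$ be the identity on $\Theta$, and let it map the bits in cell $i$ as prescribed by $\theta_i$. In each slot, choose the images of $?$ to realise the required value of the variable, or the required tuple of $R$. These choices concern different letters or disjoint positions, so they do not conflict. All remaining images are arbitrary.

Items 1–3 are respected by construction. Item 4 is respected for $\theta_i$ by the choice of images, and for every other type because $y_\theta$ is false and $\bar y_\theta$ is true. Thus $A$ is inductive and has the value function of the plan. It is proper because, by Lemma 8, $K$ takes both values on $\Theta^{\ell_N}$. ∎

**Concluding the proof.** Let $O$ be the set of all $w\in\Theta^{\ell_N}$, for $N\ge2$, with $K(w)=1-\tau$. It contains words of every length $\ell_N$. Set
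$$(C_I,C_U):=\begin{cases}(\mathrm{enc}(X),\,O)&\tau=1\\(O,\,\mathrm{enc}(X))&\tau=0.\end{cases}$$
A pair $(u,v)$ of different lengths is separated by a constraint that maps all of $\Sigma^{|v|}$ to one word outside $K$.

For a pair of equal length, any separating constraint is proper. Moreover, by item 1 every proper inductive constraint has value $1-\tau$ on the words of $O$ of its length. So the pair formed by $\mathrm{enc}(x)$ and such a word is separable iff some proper inductive constraint has value $\tau$ on $\mathrm{enc}(x)$. By Lemma 11 and $(**)$, this holds iff $x$ is inconsistent.

Hence all pairs are separable iff $X$ contains no consistent word. As EXPSPACE is closed under complement, Theorem 6 follows. ∎

### 4.3 From many letters to two

A letter is *neutral* for $K$ if its image under $h$ is the identity of $M$.

**Theorem 12.** *Let $K$ have a neutral letter. Then $K$ is tame iff $K$ or its complement equals $\Theta_0^*$ for some $\Theta_0\subseteq\Theta$. In every other case, AbstractSafety$(K,\Sigma)$ is EXPSPACE-complete for all $\Sigma$ with at least two letters, even for length-preserving RTSs.*

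*Proof.* The slices of $\Theta_0^*$ are $\Theta_0^m$ or empty. In condition 2, take $a''=a$ if $a\notin\Theta_0$, and $a''=a'$ otherwise. So $\Theta_0^*$ and its complement are tame.

Conversely, let $K$ be tame with neutral letter $\eta$. After complementing if necessary, $K$ is conjunctive at infinitely many $m$. Taking $p=s=\eta^d$ shows that $K\cap\Theta^m$ is a box for these $m$. If $K$ is empty, its complement is $\Theta^*$. Otherwise let $\Theta_0$ be the set of letters occurring in $K$.

Let $w\in K$, and choose such an $m\ge2|w|$. Padding $w$ with $\eta$ on the left and on the right, and mixing the results, gives $\eta^m\in K$. Mixing this word with a padded copy of $w$ shows that each letter of $w$ is itself in $K$. So every letter of $\Theta_0$ occurs at every position of each of these boxes. Thus $\Theta_0^m\subseteq K$ for infinitely many $m$, and padding gives $K=\Theta_0^*$.

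Now let $K$ be non-tame. Let $K'\subseteq M^*$ consist of the words whose product lies in $h(K)$. It has a neutral letter. If $K'$ or its complement were of the form $M_0^*$, the same would hold for $K$. So $K'$ is not tame, and AbstractSafety$(K',\Sigma')$ is EXPSPACE-hard for some $\Sigma'=\{a_1,\dots,a_r\}$.

Thanks to the neutral letter, there is $n\ge1$ with $h(\Theta^n)=M$. Encode $a_j$ by the block $0^{(j-1)n}1^n0^{(r-j)n}$, and apply this code to $\Delta$, $C_I$ and $C_U$.

On encoded words, a $K$-constraint of length $rn\ell$ acts as a $K'$-constraint of length $\ell$: apply $h$ to each block. Every $K'$-constraint $A'$ arises in this way. To see this, map $0$ to $\eta$ everywhere, and map the $j$-th group of ones in block $i$ to a word with image $A'_i(a_j)$. Since only encoded words occur in transitions, the encoding preserves inductiveness and separability. ∎

**Corollary 13.** *Over every alphabet with at least two letters, AbstractSafety is EXPSPACE-complete for*

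1. *the $b$-clause framework, for every fixed $b\ge2$, and*
2. *the counting framework of every ultimately periodic $Q$ other than $\emptyset$, $\mathbb N$, $\{0\}$ and $\mathbb N\setminus\{0\}$, in particular for exactly-one and parity constraints.*

*For the four exceptional sets $Q$ it is in PSPACE.*

*Proof.* The letter $\emptyset$ is neutral for $K_b$, and $K_b$ does not contain the empty word. For $b\ge2$ its complement contains $\{1\}$ and $\{2,\dots,b\}$, but not their concatenation. So neither language has the form $\Theta_0^*$. For counting patterns, $0$ is neutral, so $\Theta_0$ can only be $\{0\}$ or $\{0,1\}$. ∎

## 5 Beyond the dichotomy

Theorem 6 assumes that the framework is fixed and that it comes from a pattern. We examine both assumptions.

In the method of [11], the user may raise $b$ until the proof succeeds, so it is natural to make $b$ part of the input. The interpretation then has $O(2^b)$ states. The resulting loss in the upper bound is unavoidable.

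**Theorem 14.** *With $b$ as part of the input, AbstractSafety for the $b$-clause framework is 2EXPSPACE-complete if $b$ is unary, and 3EXPSPACE-complete if $b$ is binary. Hardness holds for length-preserving RTSs over a fixed alphabet.*

The proof is in Appendix B.

A pattern framework lets a constraint choose its map at every position freely. A general framework can restrict these choices, for instance by bounding the number of literals. Let $\Sigma=\Omega\cup\{\square\}$. The *two-position framework* has the constraints $\square^*\Omega\,\square^*\Omega\,\square^*$. A configuration violates a constraint $A$ iff it has length $|A|$ and agrees with $A$ at both positions where $A$ has a letter of $\Omega$.

**Theorem 15.** *There is a fixed $\Omega$ for which AbstractSafety for the two-position framework is coNEXPTIME-complete.*

The proof is in Appendix C. Unless NEXPTIME equals PSPACE or EXPSPACE, this problem falls on neither side of the dichotomy.

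## 6 Conclusions

The EXPSPACE lower bound of [9] does not require a framework tailored to the input. It holds for every non-tame pattern, including two clauses over two letters. Among patterns with a neutral letter, only a single clause and its negation avoid it.

We have not classified arbitrary fixed frameworks, and Theorem 15 shows that such a classification needs at least one more case under the usual assumptions. We also leave open the complexity for non-tame patterns without a neutral letter when $|\Sigma|<|\Theta|+3$.

## A Words with an exponential delay

*Proof of Lemma 7.* Fix a deterministic machine for an EXPSPACE-complete language, whose halting configurations are their own successors. Given an input, choose a number $T$ with polynomially many bits that exceeds the input length and the space used. Write configurations as words of cell contents, with the state attached to the scanned cell.

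Encode cell contents and two separators $\flat,\sharp$ by strings of $k$ bits. Let the code of $\flat$ begin with $0$ and that of $\sharp$ with $1$. Let $X$ consist of the bitwise interleavings of the codes of two words
$$\flat\,c_1'\,\sharp\,c_2'\,\sharp\cdots\sharp\,c_r'\,\sharp\qquad\text{and}\qquad\sharp\,c_0\,\flat\,c_1\,\sharp\cdots\sharp\,c_{r-1}\,\sharp ,$$
with the first word on the odd positions. We require that $r\ge2$, that $c_0$ is the initial configuration padded with any number of blanks, that $c'_{i+1}$ is the successor of $c_i$ and has the same length, and that $c_r'$ is accepting. An NFA of polynomial size recognises $X$, and $X\subseteq01\{0,1\}^*$.

Put $W:=2k(T+1)+1$. Words of $X$ shorter than $2W$ are inconsistent. For all other words of $X$, consistency says that deleting the first $T+1$ symbols of the second word leaves a prefix of the first. This prefix is nonempty and begins with $\flat$, so $|c_0|=T$. Comparing separators then gives $c_i=c_i'$ for $1\le i<r$. Hence the machine accepts.

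Conversely, an accepting run on $T$ cells, prolonged to at least two steps, gives a consistent word of length at least $2W$. ∎

## B The number of clauses as part of the input

*Proof of Theorem 14.* The upper bounds follow from Section 2.1 with $n_{\mathcal V}=O(2^b)$, enumerating the letters of constraints on the fly.

For hardness, fix a deterministic machine for a complete language, and let $w$ be its input. Put $N_0:=k$ and $N_{j+1}:=2^{N_j}$, and choose $k$ so that $N_3$ exceeds $|w|$ and the space used. We can take $k=O(\log|w|)$ for 2EXPSPACE, and $k$ polynomial in $|w|$ for 3EXPSPACE. We build an instance of size polynomial in $k+|w|$ with $b=2^{k+1}(k+1)+2$. This proves both bounds.

**Nested counters.** A *block* of level 0 is the letter $\bullet$. A block of level $j\in\{1,2,3,4\}$ is a nonempty sequence of blocks of level $j-1$, its *children*, enclosed in brackets specific to level $j$. Each child is followed by a *label*. Blocks of level 4 are *rows*, and their children are labelled by cell contents. All other labels are bits.

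The *value* of a block of level 0 is its index among its siblings. The value of any other block is the word of labels of its children. A block of level 1 is *correct* if it has $k$ children. A block of level $j\geq2$ is correct if its children are correct and their values list $\{0,1\}^{N_{j-2}}$ in increasing order. A correct row thus has $N_3$ children.

Let $X$ contain the sequences of rows in which:

- all blocks of level 1 are correct;
- in every higher block, the first child has value in $0^+$, and exactly the last child has value in $1^+$;
- the value of the first row is the initial configuration padded with blanks, and that of the last row is accepting.

An NFA of polynomial size recognises $X$.

Take two consecutive rows, or two consecutive siblings of level at least 1. Let $\alpha$ be a child of the first and $\beta$ a child of the second. The pair $(\alpha,\beta)$ is *suspicious* if the label of $\beta$ differs from the one that the position of $\alpha$ should receive. For rows this label is given by the local rule of the machine, and otherwise by binary increment. An automaton of constant size recognises marked suspicious pairs. An *error* is a suspicious pair with equal values.

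By induction on $j\leq3$, if $x\in X$ has no error of level below $j$, then all its blocks of level at most $j+1$ are correct. Indeed, children with the same index in two correct blocks have equal values, so the absence of errors enforces the increments. It follows that $X$ contains an error-free word iff the machine accepts.

**Tests.** A *marking* gives each position of $x$ a subset of the colours $\{0,1,*\}$. We colour a block by colouring its first letter. A marking is *free* if there are $n\in\{0,1\}^k$ and $t\in\{0,1\}$ such that no level-1 block of value $n$ has colour $t$. The *tests* of a pair $(\alpha,\beta)$ are the following markings.

- *Level 2.* Choose a child $\gamma$ of $\alpha$. Put both $0$ and $1$ on all other children of $\alpha$, and on all children of $\beta$ whose label differs from that of $\gamma$.
- *Level 3.* Choose children $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$ with different labels. Colour each child of $\alpha'$ by its label, and each child of $\beta'$ by the negation of its label.

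Suppose $\alpha$ and $\beta$ are correct. A test of level 2 is free iff the child of $\beta$ with the value of $\gamma$ has the label of $\gamma$. A test of level 3 is free iff $\alpha'$ and $\beta'$ have different values. In both cases, all tests are free iff $\alpha$ and $\beta$ have equal values.

**The system.** There are $b$ *tags*: $\mathsf L$, $\mathsf R$, and the triples $(n,t,s)\in\{0,1\}^k\times\{0,1\}\times\{0,\dots,k\}$. Encode them by strings of a common length $O(k)$ in which every bit is written twice.

A configuration $(\sigma,x,\mu)$ consists of a tag field $\sigma$, followed by $x$ with the marking $\mu$. Positions of the tag field may be blank, and $\bot$ denotes the entirely blank field. A field *clashes* if the two copies of some bit are $0$ and $1$ in either order.

Let $\iota$ be a new letter, and put $C_I:=\iota^*$ and $C_U:=\{(\bot,x,\emptyset):x\in X\}$. We say that $c$ *implies* $c'$ to add the transition $(c',c)$, and that $c$ is *forbidden* to add the transition $(\iota^{|c|},c)$. The transitions are as follows.

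1. $(\bot,x,\emptyset)$ implies $(\sigma,x,\emptyset)$ for every tag $\sigma$. It also implies $(\bot,x,\mu)$ whenever $\mu$ consists of a single $*$.
2. Clashing fields are forbidden. So are the tags $\mathsf L,\mathsf R$ together with a colour $0$ or $1$, and all other tags together with $*$.
3. Suppose $\mu$ colours only one block $\gamma$, of level 1, and its colours include $t$. Then $((n,t,k),x,\mu)$ is forbidden. For $s<k$, the configuration $((n,t,s),x,\mu)$ implies $((n,t,s+1),x,\mu)$ if the value of $\gamma$ agrees with $n$ in bit $s+1$.
4. $(\mathsf R,x,\mu)$ is forbidden if $\mu$ puts $*$ on a member of every suspicious pair.
5. Suppose $\mu$ consists of one $*$ on each member of a suspicious pair. At levels 0 and 1, $(\mathsf L,x,\mu)$ is forbidden if the two values differ. At levels 2 and 3, it implies $(\bot,x,\nu)$ for every test $\nu$ of the pair.

These transitions have a transducer of polynomial size. Item 4 only complements an automaton of constant size, and at level 1 item 5 guesses a differing bit.

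The configurations violating a $b$-clause formula form a union of $b$ possibly empty boxes, and every such union arises. Pairs of different lengths are separated by an unsatisfiable clause. So we must decide, for each $x\in X$, whether some union $Y$ of $b$ boxes contains $(\bot,x,\emptyset)$, is closed under implications, and avoids $C_I$ and all forbidden configurations. We show that $Y$ exists iff $x$ has an error.

**From an error to $Y$.** Choose an error $(\alpha,\beta)$ of least level. If its level is positive, both blocks are correct. For each tag $\sigma$, let the box $Y_\sigma$ fix $x$ and allow, at each position of the tag field, the bit of $\sigma$ or a blank. Every box allows the empty set of colours everywhere. In addition:

- $Y_{\mathsf L}$ allows $\{*\}$ on $\alpha$ and $\beta$;
- $Y_{\mathsf R}$ allows $\{*\}$ at all other positions;
- $Y_{(n,t,s)}$ allows all subsets of $\{0,1\}$, except that it disallows $t$ on the level-1 blocks agreeing with $n$ in bits $s+1,\dots,k$.

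A configuration with tag $\sigma$ can lie only in $Y_\sigma$, and items 1–4 follow directly. For item 5, the only pair allowed by $Y_{\mathsf L}$ is $(\alpha,\beta)$. Its values are equal, so each of its tests is free and lies in some $Y_{(n,t,0)}$.

**From $Y$ to an error.** Suppose that $Y$ exists and that $x$ is error-free. Then all blocks are correct. Two different tags have a clashing mixture. By items 1 and 2, each of the $b$ boxes therefore contains $(\sigma,x,\emptyset)$ for exactly one tag $\sigma$. Call this box $Y_\sigma$. Mixing with that configuration lets us replace the tag field of any member of $Y_\sigma$ by $\sigma$, and erase its marking at any positions.

By item 3, $Y_{(n,t,s)}$ cannot allow colour $t$ on a level-1 block of $x$ with value $n$. By item 2, $Y_{\mathsf L}$ and $Y_{\mathsf R}$ allow neither $0$ nor $1$. Hence every test $\nu$ with $(\bot,x,\nu)\in Y$ is free.

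By items 1 and 2, at every position $\{*\}$ is allowed by $Y_{\mathsf L}$ or by $Y_{\mathsf R}$. By item 4, some suspicious pair avoids all positions where $Y_{\mathsf R}$ allows it. So $Y_{\mathsf L}$ allows $\{*\}$ on both members. By item 5 their values are equal, which is an error.

Thus all pairs in $C_I\times C_U$ are separable iff the machine rejects. ∎

## C The two-position framework

*Proof of Theorem 15.* We show that the existence of an inseparable pair is NEXPTIME-complete.

**Membership.** Take an NFA with $n$ states, polynomial in the input, for the non-inductive constraints. Every Boolean $n\times n$ matrix $Q$ satisfies $Q^{i}=Q^{i+n!}$ for $i\ge n^2$ [15]. A constraint has three gaps filled with $\square$. Its inductiveness is therefore unchanged if a gap of length at least $n^2$ is lengthened by a multiple of $n!$.

As in Section 3.2, a witness is either an inseparable pair of equal length, or, if $C_I\ne\emptyset$, a single $v\in C_U$ satisfying all inductive constraints. View it as one word of length $\ell$, and fix accepting runs of the relevant NFAs.

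If $\ell$ exceeds a suitable exponential bound, there are positions $i<j$ in $[n^2,\ell-2n^2]$ that are congruent modulo $n!$, carry the same NFA states, and are followed by the same $n^2$ letters. Delete the positions $i+1,\dots,j$. A pair $a<a'$ of positions in the new word has the following counterpart in the old word:

- $(a,a')$, if $a'\le i+n^2$;
- $(a,\ a'+j-i)$, if $a\le i$ and $a'>i+n^2$;
- $(a+j-i,\ a'+j-i)$, otherwise.

The counterpart carries the same letters. Only one gap changes, and it has length at least $n^2$ and grows by $j-i$. An inductive constraint refuting the new witness would thus give one refuting the old witness.

So a shortest witness has exponential length. We guess it and check all of the $O(\ell^2)$ constraints of its length.

**Hardness.** By [3, Theorem 6.1.2], there is a fixed tile set $\Omega$, with horizontal and vertical compatibility relations, that has the following property. Inputs of a NEXPTIME-complete language can be mapped in polynomial time to a word $w\in\Omega^+$ and a unary number $n\geq|w|$ such that, for all $s,t\ge2^n$, the input is accepted iff $\mathbb Z_s\times\mathbb Z_t$ has a tiling whose row 0 begins with $w$.

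Choose distinct primes $p_1,\dots,p_{2n}>|w|$ of polynomial magnitude. Put $s:=p_1\cdots p_n$ and $t:=p_{n+1}\cdots p_{2n}$. Give position $i$ the coordinates $(i\bmod s,\ i\bmod t)$. Call a constraint of length $\ell$ *good* if one of the following holds:

1. its first tile is at a position $k\le2n$ such that $p_k$ does not divide $\ell$;
2. one of its tiles has coordinates $(k,0)$ with $k<|w|$ and differs from $w_{k+1}$;
3. its two tiles have horizontally or vertically adjacent coordinates and are incompatible in that direction.

The good constraints form a union of constantly many languages, each with a polynomial-size NFA for its complement. For item 1 there is even a DFA. For items 2 and 3, the NFA rejects the tiles directly or guesses a prime at which the required congruence fails. In item 2 it determines $k$ from the position modulo $p_1$. By the product construction, the constraints that are not good have an NFA of polynomial size.

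Every constraint is also a configuration. Let $\Delta$ consist of the pairs $(\square^{|A|},A)$ for all constraints $A$ that are not good. The configuration $\square^\ell$ satisfies every constraint, and the configuration $A$ violates only the constraint $A$. So the inductive constraints are exactly the good ones.

Let $C_I:=\square^*$, and let $C_U$ contain the words over $\Omega$ of length greater than $2n$. An inseparable pair exists iff some $v\in C_U$ satisfies all good constraints. By item 1, $st$ divides the length of such a $v$. By items 2 and 3 and the Chinese remainder theorem, its first $st$ letters form the required tiling. Conversely, a tiling gives such a word of length $st$. ∎
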